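\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\1}{{\bf 1}}
\newcommand{\dist}{\mathrm{dist}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title{Optimal sorting on the fly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An algorithm sorts on the fly if it returns $n$ keys one by one in increasing order. We study the least expected number of comparisons up to the $l$-th output. If $l$ is known in advance and $\lg^7n\le l\le 3n/5$, this number is $n+\lg l!+o(l)$. The formula is false for $l\ge0.631n$. No single algorithm achieves it for all $l$: if the first key is due after $n+\Delta$ expected comparisons, the optimum becomes $n+l\lg l+(l-\Delta)^+\lg(n/l)+O(l)$. The best competitive ratio is $1+(1+o(1))\lg\lg n/\lg n$, and the knockout tournament attains it.
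\end{abstract}

AMS-classification: Primary 68 P 10, Secondary 68 Q 17, 68 W 40, 60 C 05

{\it Keywords and phrases:\/} partial sorting, incremental sorting, Quicksort, random algorithm, running time analysis, lower bound, entropy, order polytope

\section{Introduction}
Quicksort delivers its output as a stream if it always works on the leftmost unfinished list. Mart\'{i}nez \cite{Mar} computed the expected number of comparisons up to the $l$-th output, which is about $2n+2l\ln n$; see also \cite{ParNav}. Ragab and Roesler \cite{RagRoe} constructed the process that describes the fluctuations around this mean, and Roesler \cite{Roe} proved almost sure convergence to it. The running time of this algorithm is thus well understood.

How early can {\it any} algorithm deliver the $l$-th smallest key? If $l$ is known in advance, this is the problem of partial sorting. Mart\'{i}nez and Roesler \cite{MarRoe} gave adapted versions of Quicksort with cost $c_1l\ln l+c_2l+n+o(n)$, where $c_1$ can reach the information theoretic value. The information bound does not settle the linear terms. If $l$ is not known, there is a second question: can one running time process be optimal at all its points? General results on multiple selection, offline \cite{KMMS} or online \cite{BGRS}, have an error of at least $O(n)$ and answer neither question.

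We now make this precise. The input consists of $n$ independent keys, uniform on $(0,1)$. Algorithms may be randomized, but they use only comparisons and never err. Since they may shuffle the input, the results also describe the optimal expected cost on the worst input. Let $X(n,l)$ be the number of comparisons made until the $l$ smallest keys have been returned in order, and let
$$W(n,l):=\inf EX(n,l),$$
the infimum being over all algorithms. We write $\lg=\log_2$ and $h(p)=-p\lg p-(1-p)\lg(1-p)$. For $l/n\to\alpha$ the information bound reads
\begin{equation}\label{info}
W(n,l)\ge\lg\frac{n!}{(n-l)!}=\lg l!+nh(\alpha)+o(n).
\end{equation}

The obvious strategy is to compare all keys with one pivot of rank slightly above $l$, and then to sort the smaller ones. Our first result says that this is optimal, even well beyond the median.

\begin{Theorem}\label{Main1}
(i) Uniformly in $\lg^7n\le l\le 3n/5$,
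$$W(n,l)=n+\lg l!+o(l).$$
(ii) If $l/n\to\alpha\in(0,1)$, then for every integer $d\ge1$
$$W(n,l)\le\lg l!+n\big(d(1-\alpha)-\alpha\lg(1-2^{-d})\big)+o(n).$$
For $d=2$ the coefficient is $2-\alpha\lg3$, so the formula in (i) fails for $\alpha>\log_32=0.6309\ldots$

\noindent(iii) For $0<\alpha\le3/4$, the bound (\ref{info}) is sharp up to $o(n)$ if and only if $\alpha=1/2$ or $\alpha=3/4$.
\end{Theorem}

The second result gives the price of not knowing $l$. The smallest key needs $n-1$ comparisons. Let $W(n,l,\Delta)$ be the infimum of $EX(n,l)$ over all algorithms with $EX(n,1)\le n-1+\Delta$.

\begin{Theorem}\label{Main2}
Uniformly in $\lg^7n\le l\le n$ and $\Delta\ge0$,
$$W(n,l,\Delta)=n+l\lg l+(l-\Delta)^+\lg\frac nl+O(l).$$
\end{Theorem}

So every comparison by which the first output is delayed saves $\lg(n/l)$ comparisons at the $l$-th output, until the delay reaches $l$. An algorithm that starts promptly cannot improve by more than $O(l)$ on the cost $n+l\lg n$ of the knockout tournament.

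\begin{Corollary}\label{ratio}
$$\inf\ \max_{1\le l\le n}\frac{EX(n,l)}{W(n,l)}=1+(1+o(1))\frac{\lg\lg n}{\lg n},$$
and the knockout tournament attains this ratio.
\end{Corollary}

Theorem \ref{rigid} adds that an algorithm can be optimal up to $o(n)$ at $l=\lfloor\alpha n\rfloor$ for at most one $\alpha\in(0,1/2)$.

For deterministic algorithms in the worst case, the tournament is optimal up to $O(l+\lg n)$ even if $l$ is known \cite{FusGab}. On average, sampling does better. For selecting the single key of rank $l\le n/2$, Floyd and Rivest \cite{FloRiv} achieved $n+l+o(n)$ comparisons, and Cunto and Munro \cite{CunMun} proved this optimal. Fixed $l$ is treated in \cite{YaoYao}.

Our upper bounds use the sampling of \cite{FloRiv}. For $l\le n/2$, the lower bound in Theorem \ref{Main1} combines the sorting bound with the charging argument of Cunto and Munro; see also \cite[Section 5.3.3]{Knuth}. Beyond the median, that argument and (\ref{info}) both fall short by a linear amount. There we estimate the information wasted in the first two comparisons of each key. The tool is convexity of the order polytope, which Kahn and Linial \cite{KahLin} used to find balanced comparisons. Theorem \ref{Main2} rests on a different potential, defined on the components of the comparison graph.

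We do not determine the linear term of $W$ for $\alpha>3/5$, except at $\alpha=1-2^{-d}$, where (ii) meets (\ref{info}). In particular, the point where one pivot ceases to be optimal is only located between $0.6$ and $0.631$.

Section 2 contains the setting and the algorithms. Theorem \ref{Main1} is proved in section 3 and Theorem \ref{Main2} in section 4.

\section{Comparison algorithms}
We identify a key with its value. The smaller key {\it wins} a comparison. The {\it history} consists of the random seed and the outcomes so far. We may assume that no comparison is repeated, so running times are at most $n^2$.

Given the history, the vector of keys is uniform on a convex subset of the cube, the order polytope. Each coordinate of a uniform point in a convex body has a log-concave density, and such a density has a log-concave distribution function and tail \cite{Pre}. A rv $Z\ge0$ with a log-concave density satisfies $EZ^2\le2(EZ)^2$ \cite{BarPro}.

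Unless stated otherwise, $l\ge\lg^7n$. Error terms are uniform in $l$ and in the algorithm. Put
$$\lambda:=l-\sqrt{8l\ln n},\qquad t:=\lambda/n,\qquad q:=1-t.$$
Keys below $t$ are {\it small}, the others {\it large}. The number $N$ of small keys satisfies $P(N\ge l)\le n^{-4}$ by Chernoff's bound. Moreover $E|l-N|=O(\sqrt{l\ln n})=o(l/\lg n)$, so that
\begin{equation}\label{fac}
E(\lg N!;\,N<l)\ge\lg l!-o(l).
\end{equation}
A {\it straddle} is a comparison between a small and a large key. Let $S$ be the number of straddles up to time $X(n,l)$.

\begin{Proposition}\label{count}
By time $X(n,l)$, the key of rank $j\ge2$ has lost against a key of rank at least $\min(j-1,l)$. Consequently $W(n,l)\ge n-l+\lg l!$ for all $1\le l\le n$. For $l\ge\lg^7n$,
\begin{equation}\label{straddle}
EX(n,l)\ge n-\lambda+\lg l!+ES-o(l).
\end{equation}
\end{Proposition}
Proof: Otherwise lower the key of rank $j$ to just below the key of rank $\min(j-1,l)$. No outcome changes, but the output becomes wrong.

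On $\{N<l\}$ there are therefore at least $n-N-1$ comparisons between large keys. Condition on the set of small keys and on the values of the large ones. The comparisons between small keys then sort $N$ keys in random order, so their expected number is at least $\lg N!$. With (\ref{fac}) this gives (\ref{straddle}). Splitting at rank $l$ instead of at $t$ gives the bound on $W(n,l)$.\hfill q.e.d.

\medskip
We need three algorithms.

{\bf Example 1:} The tournament \cite{Knuth}. Play a balanced knockout tournament. After each output, remove the winner and replay the matches on its path. Then $X(n,l)\le n-1+(l-1)\lceil\lg n\rceil$.

{\bf Example 2:} One pivot. Let $l/n$ be bounded away from $1$, and put
$$\epsilon=\lg^{-3/2}n,\qquad s=\lceil nl^{-1/3}\rceil,\qquad j=\lceil(1+2\epsilon)ls/n\rceil\sim l^{2/3}.$$
Find the $j$ smallest of the first $s$ keys by Example 1. This takes at most $s+o(l/\lg n)$ comparisons. The $j$-th of them is the pivot. Since $\epsilon^2j/\lg n\to\infty$, Chernoff's bound for the hypergeometric law shows that its rank lies in $[l,(1+3\epsilon)l]$, except with probability $O(n^{-4})$. The exceptional event is negligible, since we can always sort all keys.

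Compare the other $n-s$ keys with the pivot. Shuffle all keys below it and sort them by Proposition \ref{sort} below. The expected total is at most $n+\lg l!+o(l)$.

{\bf Example 3:} $d$ pivots. Let $l/n\to\alpha\in(0,1)$ and $p_i=2^{-i}/(1-2^{-d})$ for $1\le i\le d$. In the sample of Example 2, take as pivots the keys of ranks $\lceil j(p_1+\dots+p_i)\rceil$. Compare every other key with the pivots in increasing order until it wins. Outside an event of probability $O(n^{-4})$, the class between pivots $i-1$ and $i$ has $lp_i+o(n/\lg n)$ keys. Partitioning costs $l\sum ip_i+d(n-l)+o(n)$. Sorting the classes costs
$$\lg l!+l\sum p_i\lg p_i+o(n)=\lg l!-l\sum ip_i-l\lg(1-2^{-d})+o(n).$$
The sum is the bound in Theorem \ref{Main1}(ii).

\medskip
The last two examples use the following auxiliary fact. Handling new keys in pairs, to reduce the rounding loss of binary insertion, also occurs in \cite{IwaTer}.

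\begin{Proposition}\label{sort}
A random list of $m$ keys can be sorted with $\lg m!+o(m)$ expected comparisons.
\end{Proposition}
Proof: Fix a small $\eta>0$. It suffices to find $k$ such that, for all large $M$, we can merge $k$ new keys into a sorted list of $M-1$ keys at expected cost at most $k(\lg M+10\eta)$. For the moment let the new keys be independent and uniform on $(0,1)$, and allow comparisons with constants.

A {\it step} acts on two independent keys that are uniform on the same interval $K$. Compare them. Then compare the winner $a$ times with the median of its current conditional law, and do the same with the loser. This places the winner in an interval $I$ and the loser in an interval $J$. The step {\it succeeds} if $I$ and $J$ do not overlap. The keys are then independent and uniform on $I$ and $J$. Since all $2a+1$ outcomes are fair,
\begin{equation}\label{area}
|I||J|=2^{-2a-1}|K|^2.
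\end{equation}
After a failure both keys keep the interval $K$. Call an interval $I$ {\it good} if the fractional part of $\lg(M|I|)$ lies in $[1-2\eta,1-\eta]$.

$\bullet$ A step fails with probability at most $(a+2)2^{-a}$. For large $a$, the interval $I$ is good with probability at least $c=c(\eta)>0$.

The interval $I$ is the $i$-th from the right among $2^a$ equally likely ones, and $|I|=2^{-a/2}(\sqrt i-\sqrt{i-1})|K|$. Given $i$, the loser lies in $I$ with probability $(\sqrt i-\sqrt{i-1})^2\le1/i$. So $J$ overlaps $I$ with probability at most $1/i+2^{-a}$. Averaging gives the first claim. For $2^{a-3}\le i\le2^a$, the numbers $\lg|I|$ sweep a range longer than $1$ in steps of size $O(2^{-a})$. This gives the second.

$\bullet$ The $k$ keys can be placed in the $M$ cells of length $1/M$ at expected cost at most $k(\lg M+9\eta)$.

Play $R$ rounds. In each round, pair the active keys with equal intervals and apply a step to each pair. Retire the unpaired keys, those of failed steps, and those with a good interval. Choose $R$ with $(1-c/2)^R<\eta$, and then a large $a$ with $R(2a+1)(a+2)2^{-a}<\eta$. The number of possible intervals, and hence of unpaired keys, is bounded in terms of $a$ and $R$. For large $k$, on average at most $3\eta k$ keys end without a good interval, and failed steps cost at most $\eta k$.

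By (\ref{area}), the successful steps cost $\sum\lg(1/|I|)$, summed over the final intervals of the keys. Finish each key by binary search, at cost at most $\lceil\lg(M|I|+2)\rceil$. For large $M$ this exceeds $\lg(M|I|)$ by at most $2\eta$ if $I$ is good, and by at most $2$ otherwise.

$\bullet$ Constants can be replaced by keys of the list.

Replace a constant $b$ by the list element of rank $\lfloor Mb\rfloor$, and the cells by the $M$ gaps of the list. At the end, sort new keys that share a gap. The gaps of the new keys are independent and uniform up to a total variation error $O(k^2/M)$. The steps use only a fixed finite set of constants. So the real and the ideal run can be coupled to agree with probability $1-O(1/M)$, and every run costs $O(\lg M)$.\hfill q.e.d.

\section{The cost of partial sorting}
We begin with $t\le1/2$ and a continuous form of the argument in \cite{CunMun}. Put $\dist(x)=(t-x)/t$ for small keys and $\dist(x)=(x-t)/q$ for large keys. Charge each comparison to the key with the greater distance. A straddle is {\it regular} if it is the first comparison charged to some small key. Let $S'$ count the other straddles up to time $X(n,l)$.

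\begin{Proposition}\label{half}
If $t\le1/2$, then $ES\ge\lambda+(1-t/q)ES'-2$.
\end{Proposition}
Proof: Fix a key $x$ and condition on the seed, on the other keys and on $\dist(x)$. There remain a small and a large value for $x$, with probabilities $t$ and $q$. A key of greater distance lies on the same side of both values. Hence the two runs agree up to the first comparison charged to $x$, and the opponent in it is the same.

Let $a_x$ and $b_x$ be the probabilities that this opponent exists and is large, respectively small. Then $E(S-S')=t\sum a_x$ and $ES'\ge q\sum b_x$. On $\{N<l\}$, Proposition \ref{count} shows that every key receives a charge, except possibly those of ranks $N$ and $N+1$. So $\sum(a_x+b_x)\ge n-3$, and the claim follows.\hfill q.e.d.

\medskip
For $t>1/2$ this argument provides only about $qn$ straddles, which is too few. We measure wasted information instead. The next estimate will show that a comparison which may take place between two large keys reveals something useless, namely their order.

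\begin{Proposition}\label{lc}
Let $R\ge0$ have a log-concave density and put $b=E(1-R)^+$. Then
$$E(h(R);\,R<1)\ge0.95\min(b,1-b).$$
\end{Proposition}
Proof: Let $b>0$ and $T(u)=P(R>u)$. Choose $\gamma>0$ with $\int_0^1e^{-\gamma u}du=\int_0^1T(u)du=1-b$. By log-concavity, $T(u)-e^{-\gamma u}$ is first nonnegative and then nonpositive. Using $h(u)\ge4u(1-u)$ we get
$$E(h(R);R<1)\ge4\int_0^1(1-2u)T(u)du\ge4K,\qquad K:=\int_0^1(1-2u)e^{-\gamma u}du.$$
The ratio $K/(1-b)$ is the mean of $1-2u$ under the weight $e^{-\gamma u}$, so it increases in $\gamma$. By partial integration, $K/b$ is the mean of $u$ under the weight $(1-u)e^{-\gamma u}$, so it decreases in $\gamma$. At $\gamma=2$ the two ratios are $2/(e^2-1)$ and $2/(e^2+1)$. Both exceed $0.238$, so for every $\gamma$ at least one ratio does.\hfill q.e.d.

\medskip
For $0<D\le1/2$ define
$$B:=\lg\frac{1+2^D}2,\qquad\psi(p):=(Dp-B)^+.$$
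Since $\max_p(h(p)+Dp)=\lg(1+2^D)$ and $B\ge D/2$, we have
\begin{equation}\label{psi}
\psi(p)\le1-h(p),\qquad\psi(p)\le D(p-1/2)^+.
\end{equation}
For a rv $y$ with a log-concave density on $(0,1)$, put
$$m:=Ey,\qquad r:=P(y>t),\qquad\Lambda:=qE\Big(h\Big(\frac{y-t}q\Big);\,y>t\Big),$$
$$G(y):=1-h(m)+\Lambda+(1-m)\,\psi\Big(\frac{q(1-r)}{1-m}\Big).$$

\begin{Proposition}\label{waste}
Let $w>0$ satisfy $2w\le q^2$ and $w+D/2\le q$. If $G(y)\ge w$ for all such $y$, then
$$W(n,l)\ge\lg l!+n(h(t)+w)-o(l).$$
\end{Proposition}
Proof: Let $Y$ be the vector of the truncated keys $\min(x,t)$. Consider a comparison with outcome $O$. All probabilities and entropies concerning it are conditional on the history before it. Its {\it waste} is
$$\omega:=1-I(O;Y)=1-H(O)+H(O\mid Y)\ge0.$$

$\bullet$ $EX(n,l)\ge\lg l!+nh(t)+E\sum\omega-o(l)$.

Let $\tau$ be the history at time $X(n,l)$. The chain rule gives $EX(n,l)=I(\tau;Y)+E\sum\omega$. The ordered list of the indices of the small keys is a function of $Y$ and has entropy $nh(t)+E\lg N!$. On $\{N<l\}$ it is determined by $\tau$ and $N$. Its entropy given $\tau$ is therefore $O(\lg n)$. Now use (\ref{fac}).

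\medskip
A key is {\it fresh} if it has not been compared. It is {\it pending} if it has been compared exactly once and has lost. For a pending key $x$ that lost against $y$, let $A_x=\{y<t<x\}$, and let $p_x$ be the probability of $A_x$ given the history. For a fresh key let $A_x=\{x>t\}$. Give weight $w$ to a fresh key, weight $\psi(p_x)$ to a pending key and weight $0$ to all others. Let $\Phi$ be the total weight. We show that every comparison satisfies
\begin{equation}\label{drift}
\omega+E(\Phi_{\rm new}-\Phi_{\rm old})\ge0.
\end{equation}
Since $p_x$ is a martingale and $\psi$ is convex, keys not taking part lose no weight on average. It remains to pay for the two keys that are compared.

$\bullet$ If a pending key $x$ meets any key $z$, then $\omega\ge\psi(p_x)$.

Given $A_x$, the key $x$ is uniform on $(t,1)$ and independent of the other keys, which are uniform on a convex set. So $R=(1-z)/q$ has a log-concave density given $A_x$, and $b:=P(x<z\mid A_x)=E((1-R)^+\mid A_x)$. Conditioning on all other keys in addition to $Y$ can only decrease entropy. Proposition \ref{lc} therefore gives
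$$H(O\mid Y)\ge p_xE(h(R);R<1\mid A_x)\ge Dp_x\min(b,1-b).$$
One of the two outcomes has probability at least $p_x\max(b,1-b)$. By (\ref{psi}), $1-H(O)\ge Dp_x\max(b,1-b)-B$. The two bounds add up to $Dp_x-B$.

$\bullet$ If a fresh key $x$ meets a key $y$ of weight $0$, then (\ref{drift}) holds.

The key $x$ is uniform and independent of $y$. Thus $H(O)=h(m)$, and conditioning on the other keys shows $H(O\mid Y)\ge\Lambda$. With probability $1-m$ the key $x$ becomes pending, with $p_x=q(1-r)/(1-m)$. The waste and the expected new weight of $x$ add up to at least $G(y)\ge w$.

$\bullet$ If two keys $x,z$ of positive weight meet, then $\omega$ is at least the sum of their weights.

On $A_x\cap A_z$, given $Y$ and the other keys, $x$ and $z$ are independent and uniform on $(t,1)$. Hence $\omega\ge P(A_x\cap A_z)$. A pending key of positive weight has $p>1/2$. For two fresh keys we get $\omega\ge q^2\ge2w$. For fresh $x$ and pending $z$ we get $\omega\ge qp_z\ge w+D(p_z-1/2)$; the last inequality is linear and holds at $p_z=1/2$ and $p_z=1$. For two pending keys we get $\omega\ge p_x+p_z-1$. Now use (\ref{psi}).

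\medskip
This proves (\ref{drift}). Initially $\Phi=nw$. At the end no key is fresh. On $\{N<l\}$, Proposition \ref{count} shows that $A_x$ can hold for a pending $x$ only if $x$ has rank $N+1$. As $\psi(p)\le p$, the final value of $\Phi$ has expectation at most $2$. Summing (\ref{drift}) gives $E\sum\omega\ge nw-2$.\hfill q.e.d.

\medskip
{\bf Proof of Theorem \ref{Main1}:} The upper bounds are Examples 2 and 3. For $t\le1/2$, the lower bound in (i) follows from (\ref{straddle}) and Proposition \ref{half}. For $1/2<t\le3/5$, take $D=1/2$ and $w=1-h(t)<0.03$ in Proposition \ref{waste}. Its hypothesis on $G$ is Proposition \ref{num}(a) below.

For (iii), the cases $d=1,2$ of (ii) meet (\ref{info}) at $\alpha=1/2$ and $\alpha=3/4$. For $\alpha<1/2$ use (i) and $h(\alpha)<1$. For $1/2<\alpha<3/4$ use Propositions \ref{waste} and \ref{num}(b).\hfill q.e.d.

\begin{Proposition}\label{num}
(a) If $1/2\le t\le3/5$ and $D=1/2$, then $G(y)\ge1-h(t)$.

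\noindent(b) Let $1/2<\alpha<3/4$. For every sufficiently small $D$ there is $w>0$ with $G(y)\ge w$ for all $y$ and all $t$ near $\alpha$.
\end{Proposition}
Proof: If $m\ge t$, then $G(y)\ge1-h(t)$. So let $\delta:=t-m>0$, and put $\beta:=E(y-t)^+$. Define
$$a:=-\ln(1-r),\qquad g(r):=\frac{a-r}{1-a},\qquad\mbox{so that}\quad g'(r)=\frac a{(1-a)^2}.$$

$\bullet$ $a<1$ and $\beta\ge\delta g(r)$.

Let $r>0$. The distribution function $F$ of $y$ is log-concave. Hence there is $\gamma>0$ with $F(t+u)\le(1-r)e^{\gamma u}$ for all real $u$. It follows that
$$\beta+\delta=\int_0^tF\le\frac{1-r}\gamma,\qquad\beta\ge\int_0^{a/\gamma}\big(1-(1-r)e^{\gamma u}\big)du=\frac{a-r}\gamma.$$
Eliminating $\gamma$ gives $\beta(1-a)\ge\delta(a-r)>0$. In particular $r<0.64$.

$\bullet$ $\Lambda\ge\min(4\beta,\,0.28qr)$.

Let $r>0$ and let $V$ have the law of $(y-t)/q$ given $y>t$. Its mean is $\mu=\beta/(qr)$, and $\Lambda=qrEh(V)$. From $\ln(6v)\le6v-1$ and $-\ln(1-v)\ge v$ we get $h(v)\ge5.47v-10.1v^2$. Also $h(v)\ge4v-4v^2$. Since $EV^2\le2\mu^2$,
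$$Eh(V)\ge\max(5.47\mu-20.2\mu^2,\ 4\mu-8\mu^2).$$
The first term is at least $4\mu$ on $[0,0.07]$ and at least $0.28$ on $[0.07,0.2]$. The second is at least $0.28$ on $[0.2,0.4]$. For $\mu>0.4$ apply Proposition \ref{lc} to $R=(1-y)/q$, with $b=r\mu<0.64$. This gives $\Lambda\ge0.95q\min(0.4r,0.36)\ge0.28qr$.

$\bullet$ Statement (a) holds.

Here $q\ge0.4$ and $B=0.27155\ldots$ Taylor's formula and $h''\le-4\lg e$ give
$$h(m)-h(t)\le0.585\delta-2.885\delta^2<0.03.$$
So we are done if $\Lambda\ge0.03$ or $\Lambda\ge0.585\delta$. The last term of $G(y)$ is at least $q(1/2-B-r/2)-B\delta$. For $r\le0.4$ it therefore suffices to show
\begin{equation}\label{goal}
\Lambda+0.0913-0.2r\ge0.857\delta-2.885\delta^2.
\end{equation}

Suppose first that $\Lambda\ge0.112r$. If $r\ge0.27$, then $\Lambda\ge0.03$. Otherwise the left side of (\ref{goal}) exceeds $0.067$, and the right side is at most $0.857^2/11.54<0.0637$.

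In the remaining case, $\Lambda\ge\kappa\delta$ with $\kappa=4g(r)$. We may assume $\kappa<0.585$. As $4g(0.36)>0.62$, this forces $r<0.36$. Maximizing over $\delta$, we see that (\ref{goal}) follows from
\begin{equation}\label{goal2}
0.0913-0.2r\ge(0.857-\kappa)^2/11.54.
\end{equation}
For $\kappa\ge0.4$ the left side is at least $0.0193$ and the right side is at most $0.0181$. For $\kappa\le0.4$ use the tangent of the convex function $g$ at $0.22$. Since $g(0.22)=0.03787\ldots$ and $g'(0.22)=0.4399\ldots$, we have $g(r)\ge0.44r-0.059$ for $r\le0.36$. So the left side of (\ref{goal2}) is at least $0.0644-0.114\kappa$. This linear function exceeds the convex right side at $\kappa=0$ and at $\kappa=0.4$, hence in between.

$\bullet$ Statement (b) holds.

Choose $\eta>0$ such that $t\ge1/2+2\eta$ and $q(1-\eta)\ge(1/2+\eta)^2$ for all $t$ near $\alpha$. If $|m-1/2|\ge\eta$, then $1-h(m)$ is bounded away from $0$. Otherwise $\delta\ge\eta$. If in addition $r\ge\eta$, the first two claims bound $\Lambda$ away from $0$. If $r<\eta$, the last term of $G(y)$ is at least $(1/2-\eta)\psi(1/2+\eta)$. This is positive for small $D$, because $B=D/2+O(D^2)$.\hfill q.e.d.

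\section{The price of sorting on the fly}
We study the comparisons made before the first output. A key is {\it beaten} once it has lost. A comparison is {\it surplus} if its loser was already beaten. At the first output exactly $n-1$ keys are beaten, so there have been $X(n,1)-n+1$ surplus comparisons. The next Proposition says that few surplus comparisons force many straddles.

\begin{Proposition}\label{trade}
Let $t\le1/2$ and $L=\lg(1/t)$. If $EX(n,1)\le n-1+\Delta$, then
$$ES\ge(\lambda-\Delta)L-60(\lambda+\Delta)-1.$$
\end{Proposition}
Proof: Join two keys by an edge once they have been compared. The {\it mass} of a component with $s$ keys is $\mu=st$. The component is {\it light} if $\mu\le1/2$ and it contains no surplus comparison. Otherwise it is {\it heavy}. A light component has exactly one unbeaten key, its {\it root}, which is its minimum.

Given the history, different components are independent. The history restricts only the order of the keys, so the set of values in a component is that of $s$ independent uniform rvs. Define
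$$f(\mu):=\mu\lg\frac1\mu+2\mu^2-60\mu,\qquad V(u):=12\Big(1-\frac tu\Big)^+,$$
$$\Phi:=\sum f(\mu)-\sum V(z).$$
The first sum runs over the light components, the second over the unbeaten keys $z$ of the heavy components. For $0<\mu\le1/2$ we have
\begin{equation}\label{f}
f(\mu)\le\frac{\sqrt\mu}4,\qquad f(\mu)\le\mu(1-\mu)\lg\frac1\mu,\qquad f(\mu)+60\mu\le1.5.
\end{equation}
The first bound follows from $2\lg v\le v/4+5$ with $v=\mu^{-1/2}$. For a comparison put
$$\Gamma:=\1_{\rm straddle}+(L+60)\1_{\rm surplus}+\Phi_{\rm new}-\Phi_{\rm old}.$$
We claim that $E\Gamma\ge0$, given the history. A comparison removes at most two light components and adds at most two terms $V(z)$. So $\Phi$ drops by at most $27$, and $\Gamma\ge L+33$ for a surplus comparison.

$\bullet$ The claim holds if both keys are beaten, if they lie in the same light component, or if neither lies in a light component.

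In the first two cases the comparison is surplus. In the third case $\Phi$ cannot decrease.

$\bullet$ The claim holds for keys from two light components.

Let the masses be $\theta\mu$ and $(1-\theta)\mu$. If $\mu>1/2$, then $\Gamma\ge60\mu-27>0$. Let $\mu\le1/2$. Unless the comparison is surplus, the union is light and $\Phi$ drops by
\begin{equation}\label{drop}
\mu h(\theta)-\mu^2\sigma,\qquad\sigma:=4\theta(1-\theta)\le1.
\end{equation}
Suppose the two roots meet. They straddle whenever the union contains exactly one small key, which has probability at least $\mu(1-\mu)$. This covers (\ref{drop}), since $h(\theta)\le1-2(\theta-1/2)^2=(1+\sigma)/2$ and $\mu\le1/2$.

Suppose the root of the first component meets a beaten key of the second. With probability $\theta$ this root is the minimum of the union, and then the comparison is surplus. As $\theta\ge t$, the drop (\ref{drop}) is at most $h(\theta)\le\theta\lg(e/\theta)\le\theta(L+2)$. Again $E\Gamma\ge0$.

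\medskip
It remains to consider a light component, of mass $\mu$ and with root $x$, one of whose keys meets a key $z$ of a heavy component. The keys $x$ and $z$ are independent. Put $\Gamma'=\Gamma+f(\mu)$; we need $E\Gamma'\ge f(\mu)$. There are three possibilities. If the comparison is surplus, $\Gamma'\ge L+48$. If $x$ loses, $\Gamma'=\1_{\rm straddle}$. If $z$ suffers its first loss, then $x<z$ and $\Gamma'=\1_{\rm straddle}+V(z)-V(x)$. In every case $\Gamma'\ge\1_{\rm straddle}\ge\1_{z<t<x}$. Notice also that $P(x>t)\ge1-\mu\ge1/2$.

$\bullet$ The claim holds if $z$ is beaten.

We may assume that $z$ meets $x$ itself. Given $z<t$, the mean of $\Gamma'$ is at least $1/2$. Given $z>t$, the comparison is surplus whenever $x<t$, so the mean is at least $LP(x<t)\ge\mu(1-\mu)\lg(1/\mu)$. By (\ref{f}), both bounds are at least $f(\mu)$.

$\bullet$ The claim holds if $z$ is unbeaten.

If $P(z<t)\ge\sqrt\mu/2$, then $E\Gamma'\ge\sqrt\mu/4\ge f(\mu)$. Assume the opposite. An unbeaten key can be lowered without changing the history, so $z$ has a nonincreasing density. For $t\le u\le t/\sqrt\mu$ it follows that $P(z>u)\ge1/2$. In the same range $\mu u/t\le1$, so $P(x<u)\ge\mu u/(2t)$. The three possibilities above show $\Gamma'\ge(V(z)-V(x))^+$. Hence
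$$E\Gamma'\ge\int_t^{t/\sqrt\mu}P(x<u)P(z>u)\frac{12t}{u^2}\,du\ge\frac32\mu\ln\frac1\mu\ge f(\mu).$$

\medskip
Now sum over the comparisons before the first output. Initially $\Phi=nf(t)\ge\lambda(L-60)$. At the end there is a single component, so $\Phi\le1$. Therefore $ES+(L+60)\Delta\ge\lambda(L-60)-1$.\hfill q.e.d.

\medskip
{\bf Proof of Theorem \ref{Main2}:} If $\Delta\ge l$ or $l>n/2$, the lower bound follows from $W(n,l)\ge n-l+\lg l!$. Otherwise insert Proposition \ref{trade} into (\ref{straddle}), and use $L=\lg(n/l)+o(1)$ and $(l-\lambda)L=o(l)$.

For the upper bound, Example 1 suffices if $l>n/2$ or $\Delta\le l/\lg n$. Otherwise put
$$\varphi:=\min(1,\Delta/l)-1/\lg n.$$
Find the pivot of Example 2, but compare only $\lfloor\varphi(n-s)\rfloor$ further keys with it. Let $\cal A$ consist of the winners among them and the $j$ smallest sample keys. Let $\cal B$ be the set of untouched keys. All keys outside ${\cal A}\cup{\cal B}$ exceed the pivot. Run separate tournaments on $\cal A$ and $\cal B$ and merge the two streams, with one extra comparison per output. After the pivot has been returned, sort the remaining keys.

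We have $E|{\cal A}|\le j+\varphi(1+3\epsilon)l+o(1)$. Hence, for large $n$,
$$EX(n,1)\le n+E|{\cal A}|+o(l/\lg n)\le n+\varphi l+o(l/\lg n)\le n-1+\Delta.$$
Outside the exceptional event of Example 2, the pivot has rank at least $l$ and $|{\cal A}|\le2l$. An output from $\cal A$ then costs at most $\lg l+O(1)$, and one from $\cal B$ at most $\lg n+O(1)$. On average at most $(1-\varphi)l+1$ of the $l$ smallest keys lie in $\cal B$. So
$$EX(n,l)\le n+l\lg l+(1-\varphi)l\lg\frac nl+O(l),$$
and $(1-\varphi)l=(l-\Delta)^++l/\lg n$.\hfill q.e.d.

\medskip
{\bf Proof of Corollary \ref{ratio}:} Put $\rho=\lg\lg n/\lg n$. By Proposition \ref{count}, the tournament exceeds $W(n,l)$ by at most $l(\lg(n/l)+4)$, for every $l$. For $l\le n/\lg n$ this is at most $(1+o(1))\rho n$, and $W(n,l)\ge n-1$. For larger $l$ it is at most $(1+o(1))l\lg\lg n$, and $W(n,l)\ge(1-o(1))l\lg n$. This gives the upper bound.

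Conversely, suppose an algorithm has ratio at most $1+\rho$ at $l=1$. Apply Theorem \ref{Main2} with $\Delta=\rho n$ and $l=\lceil\rho n\lg\lg n\rceil$. Together with Theorem \ref{Main1}(i) it gives
$$EX(n,l)-W(n,l)\ge(1-o(1))l\lg\lg n,$$
while $W(n,l)=(1+o(1))l\lg n$.\hfill q.e.d.

\medskip
Finally we show that an optimal algorithm has to commit itself to $l$ in the very first comparison of almost every key.

\begin{Theorem}\label{rigid}
Let $0<\alpha<1/2$ and $l=\lfloor\alpha n\rfloor$. Suppose an algorithm satisfies $EX(n,l)=W(n,l)+o(n)$. Then, for every $\eta>0$, the expected number of keys whose first opponent lies outside $(\alpha-\eta,\alpha+\eta)$ is $o(n)$. In particular, no algorithm has this property for two different values of $\alpha$.
\end{Theorem}
Proof: By Theorem \ref{Main1}(i), (\ref{straddle}) and Proposition \ref{half}, we have $ES'=o(n)$. The first opponent $y$ of a key $x$ is determined by the seed and the other keys, so its value is independent of $x$. A comparison is the first one for at most two keys. Fix $\epsilon\in(0,1)$.

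$\bullet$ On average only $o(n)$ keys $x$ have $y$ large with $\dist(y)>\epsilon$, or $y$ small with $\dist(y)<1-\epsilon$.

In the first case, $x$ is small with distance below $\epsilon$ with probability $t\epsilon$. In the second case, $x$ is large with distance above $1-\epsilon$ with probability $q\epsilon$. Both events produce a straddle charged to a large key, which counts in $S'$.

$\bullet$ On average at most $\epsilon n+o(n)$ keys $x$ have $y$ small with $\dist(y)\ge1-\epsilon$.

Such a comparison is a straddle with probability $q\ge t$. There are on average $t\epsilon n$ small keys at this distance, and each takes part in at most one regular straddle.

\medskip
All other keys have $t<y\le t+\epsilon$. Since $t\to\alpha$ and $\epsilon$ is arbitrary, the first statement follows. Every key is compared before the first output, so the first opponents do not depend on $l$. This gives the second statement.\hfill q.e.d.

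\end{document}
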